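\documentclass[aps,pra,onecolumn,notitlepage,floatfix]{revtex4-1}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{Level curvatures and the geometric tensor of quantally chaotic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the joint distribution of the level curvature matrix and the quantum geometric tensor for large random Hamiltonians with any number of parameters. One elementary formula covers the orthogonal, unitary and symplectic classes. We prove it at every bulk energy, for Gaussian ensembles and for real and complex Wigner matrices. We then break time reversal invariance gradually and obtain the Laplace transform of the geometric tensor distribution along the whole orthogonal-unitary crossover. The results yield the fidelity susceptibility distribution in the symplectic class and in the crossover, as well as the Berry curvature distribution for the orthogonal ensemble.
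\end{abstract}
\maketitle

\section{Introduction}

Level dynamics \cite{Pechukas} describes the response of a spectrum to a change of parameters. At second order the response of a level is measured by its curvature. That of an eigenvector is measured by the fidelity susceptibility or, for several parameters, by the geometric tensor \cite{Provost}. The subject was reviewed by Zakrzewski \cite{Review}.

The curvature distribution for one parameter was proposed by Zakrzewski and Delande \cite{ZD} and derived in \cite{Oppen,FS}. Sierant and coworkers \cite{Sierant} found the fidelity susceptibility distribution at the band center of the Gaussian Orthogonal and Unitary Ensembles (GOE, GUE); see also \cite{Poli}, and \cite{Edge} for the spectral edge. For more parameters, Steuwer and Simons \cite{Steuwer} obtained the Berry curvature distribution for GUE, while Berry and Shukla \cite{BS} treated small matrices. The most complete large-matrix result we know is due to Penner, von Oppen, Zar\'and and Zirnbauer \cite{Penner}, who calculated the characteristic function of the two-parameter tensor at the center of the GUE spectrum. Recently Jiang and Zhou \cite{JZ} allowed for any number of parameters. Their distributions are exact for $2\times2$ and $3\times 3$ GUE matrices and approximate for larger ones.

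The review \cite{Review} closes by asking about the symplectic ensemble (GSE), the Berry curvature for GOE, parameters of different symmetry, and weakly broken time reversal invariance. We answer these questions in the limit of large matrices. The answers follow from two formulae, \eqref{main} and \eqref{cross}, both valid for any number of parameters.

Section~\ref{sec:def} fixes the notation and states the first formula. We derive it for circular ensembles in Section~\ref{sec:circ}, prove its universality in Section~\ref{sec:univ} and discuss special cases in Section~\ref{sec:cons}. The crossover is solved in Section~\ref{sec:cross} and applied to the fidelity susceptibility and the Berry curvature in Section~\ref{sec:appl}. We end with the problems left open.

\section{Level dynamics with many parameters}
\label{sec:def}

Let $H=H_0+\sum_{i=1}^d\lambda_iV_i$ be an $N\times N$ Hermitian matrix with real, complex or quaternion entries ($\beta=1,2,4$). For $\beta=4$ each Kramers pair is counted once, the determinant of a Hermitian matrix is the product of its eigenvalues, and $\tr$ denotes the real part of the trace. The $V_i$ are Gaussian, with density $\propto\exp(-\beta\,\tr V_i^2/4v^2)$, and independent of each other and of $H_0$. To a level $E_n$ of $H_0$ we attach two $d\times d$ Hermitian matrices,
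\begin{equation}
K_{ij}=\sum_{m\ne n}\frac{\langle n|V_i|m\rangle\langle m|V_j|n\rangle}{E_n-E_m},\qquad
g_{ij}=\sum_{m\ne n}\frac{\langle n|V_i|m\rangle\langle m|V_j|n\rangle}{(E_n-E_m)^2}.
\end{equation}
The level curvatures are $\partial_i\partial_jE_n=2\,\mathrm{Re}\,K_{ij}$. The real part of the geometric tensor $g$ is the quantum metric, and $-2\,\mathrm{Im}\,g_{ij}$ is the Berry curvature (non-Abelian for $\beta=4$). For $d=1$, $g$ is the fidelity susceptibility.

We normalize $H_0$ so that its levels fill the semicircle on $[-2,2]$, and fix $|E|<2$. With $\Delta$ the mean spacing at $E$, the unfolded levels $x_m=\pi(E_m-E)/\Delta$ have mean spacing $\pi$. Let $w_m$ be the row vector with components $\langle m|V_i|n\rangle/v$. Given $H_0$ and $n$, all these components ($m\neq n$) are independent centered Gaussians of unit mean square modulus. The rescaled tensors are
\begin{equation}
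k=\frac{\Delta}{\pi v^2}K-k_0=\sum_{m\ne n}\frac{w_m^\dagger w_m}{x_n-x_m}-k_0,\qquad
y=\Big(\frac{\Delta}{\pi v}\Big)^2g=\sum_{m\ne n}\frac{w_m^\dagger w_m}{(x_n-x_m)^2},
\label{ky}
\end{equation}
where the scalar $k_0=E/\sqrt{4-E^2}$ removes the drift due to distant levels. We say that $(k,y)$ has the limit distribution $P$ if
\begin{equation}
I_N\equiv\Big\langle\sum_nh(x_n)\,\Phi(k^{(n)},y^{(n)})\Big\rangle\longrightarrow\frac1\pi\int h\,dx\int\Phi\,dP
\label{def}
\end{equation}
as $N\to\infty$, for every continuous $h$ of compact support and every bounded continuous $\Phi$. Degenerate levels, if any, are omitted from the sum over $n$.

By a Wigner matrix we mean a real symmetric matrix with independent, identically distributed entries, or a complex Hermitian one with such real and imaginary parts off the diagonal and such entries on it. The entries are fixed centered sub-Gaussian variables, scaled to variance $1/N$. Our first result reads as follows.

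\emph{Let $H_0$ belong to GOE, GUE or GSE, or be a Wigner matrix. For every $d\ge1$ and $|E|<2$ the pair $(k,y)$ has the limit density}
\begin{equation}
P(k,y)\propto\frac{\det(1+k^2)^{\beta(d+1)/2}}{(\det y)^{3\beta d/2+2}}\,
\exp\Big[-\frac\beta2\,\tr y^{-1}(1+k^2)\Big]
\label{main}
\end{equation}
\emph{with respect to the flat measure on Hermitian matrices $k$ and $y>0$ of class $\beta$.}

It is useful to substitute
\begin{equation}
y=S^{1/2}\,\Gamma^{-1}S^{1/2},\qquad S=1+k^2 .
\label{subst}
\end{equation}
The Jacobian is $dy=(\det S/\det\Gamma^2)^{\beta(d-1)/2+1}d\Gamma$. Thus \eqref{main} says that $k$ and $\Gamma$ are \emph{independent}, with the integrable densities
\begin{equation}
P(k)\propto\det(1+k^2)^{-\beta d/2-1},\qquad
P(\Gamma)\propto(\det\Gamma)^{\beta(d+2)/2}e^{-\beta\,\tr\Gamma/2}.
\label{fact}
\end{equation}
This structure, with different exponents, was found by Brouwer, Frahm and Beenakker \cite{BFB} for the scattering and time delay matrices of a chaotic cavity. There the energy is fixed independently of the spectrum, while here it coincides with a level. The idea of solving a Lorentzian ensemble first is taken from \cite{Brouwer,BFB}.

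\section{Circular ensembles}
\label{sec:circ}

Definitions \eqref{ky} and \eqref{def} make sense for any random set of points $x_m$. In this Section we take $x_m=N\tan(\theta_m/2)$ and $k_0=0$, with angles from the circular ensemble, of density $\propto\prod_{l<m}|\sin\frac12(\theta_l-\theta_m)|^\beta$. The mean density of the $x_m$ is $N^2/[\pi(N^2+x^2)]\to1/\pi$. It is therefore enough to find the distribution of $(k,y)$ given $x_n=x$, uniformly for bounded $x$.

Put $z_m=\cot\frac12(\theta_n-\theta_m)$ and $Z=\mathrm{diag}(z_m)_{m\ne n}$. Let $W$ be the $(N-1)\times d$ matrix with rows $w_m$, and let $\zeta=x/N$. The addition formula for the tangent gives
\begin{equation}
k=\frac{W^\dagger(Z+\zeta)W}{N(1+\zeta^2)},\qquad y=\frac{W^\dagger(Z+\zeta)^2W}{N^2(1+\zeta^2)^2}.
\label{kyZ}
\end{equation}
For any value of $\theta_n$, the conditional density of the $z_m$ is proportional to
$\prod_{l<m}|z_l-z_m|^\beta\prod_m(1+z_m^2)^{-\alpha}$, with $\alpha=\beta(N-1)/2+1$.

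Write $W=U(W^\dagger W)^{1/2}$, where $U$ is distributed as the first $d$ columns of a Haar matrix $O$ of class $\beta$. The matrix ${\cal Z}=O^\dagger ZO$ has the density $\propto\det(1+{\cal Z}^2)^{-\alpha}$. We split it into blocks,
\begin{equation}
{\cal Z}=\begin{pmatrix}\tilde k&C^\dagger\\ C&D\end{pmatrix},\qquad
\tilde k=U^\dagger ZU,\qquad Y\equiv U^\dagger(1+Z^2)U=\tilde S+C^\dagger C,
\end{equation}
where $\tilde S=1+\tilde k^2$, and integrate out $D$ by the method of Hua \cite{Hua}.

The Schur complement of $1+i\tilde k$ in $1+i{\cal Z}$ is $B+i(D-C\tilde k\tilde S^{-1}C^\dagger)$, where $B=1+C\tilde S^{-1}C^\dagger$. For $\beta=4$ this step is made in the complex $2\times2$ representation of quaternions. Substituting $D=C\tilde k\tilde S^{-1}C^\dagger+B^{1/2}D'B^{1/2}$ we get
\begin{equation}
\det(1+{\cal Z}^2)=\det\tilde S\,(\det B)^2\det(1+D'^2),\qquad dD=(\det B)^{\beta(N-d-2)/2+1}dD'.
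\end{equation}
The integral over $D'$ is a constant, and $\det B=\det Y/\det\tilde S$. Hence $(\tilde k,C)$ has the density $\propto(\det\tilde S)^{\beta(d+1)/2}(\det Y)^{-\beta(N+d)/2-1}$. For $N>2d$, passing from $C$ to $C^\dagger C=Y-\tilde S$ brings in the Wishart Jacobian $\det(C^\dagger C)^{\beta(N-2d)/2-1}$. We obtain the exact density
\begin{equation}
P_N(\tilde k,Y)\propto\frac{(\det\tilde S)^{\beta(d+1)/2}}{(\det Y)^{3\beta d/2+2}}
\left[\frac{\det(Y-\tilde S)}{\det Y}\right]^{\beta(N-2d)/2-1},\qquad Y>\tilde S .
\label{finite}
\end{equation}

Now set $Y=N\tilde y$. The last factor tends to $\exp(-\frac\beta2\tr\tilde y^{-1}\tilde S)$ and for large $N$ is bounded by $\exp(-\frac\beta4\tr\tilde y^{-1}\tilde S)$. The resulting bound is integrable, as the substitution \eqref{subst} shows. By dominated convergence the density of $(\tilde k,\tilde y)$ tends to \eqref{main} in $L^1$.

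Finally, $W^\dagger W/N\to1$ in probability, $\zeta=O(1/N)$, and $U^\dagger(Z+\zeta)^2U=Y-1+2\zeta\tilde k+\zeta^2$. So \eqref{kyZ} gives $(k,y)-(\tilde k,\tilde y)\to0$ in probability. This proves \eqref{main} for circular ensembles.

\section{Universality}
\label{sec:univ}

Equality of local level statistics does not suffice to transfer this result, because the sum defining $k$ converges only conditionally. Following an idea of Aizenman and Warzel \cite{AW}, we control the distant levels by the resolvent at one complex energy. Define
\begin{equation}
F(\eta)=\sum_m\frac1{i\eta-x_m},\qquad T_R=\sum_{|x_m|>R}\frac1{x_m^2}\le\frac{2\,|\mathrm{Im}\,F(R)|}{R},
\label{FT}
\end{equation}
and consider three properties of a sequence of spectra.
\begin{itemize}
\item[(i)] The points $x_m$ converge in distribution to a translation invariant point process without multiple points. The number of points in any fixed interval has a second moment bounded in $N$.
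\item[(ii)] $T_R\to0$ in probability when first $N\to\infty$ and then $R\to\infty$.
\item[(iii)] $F(\eta)\to k_0-i$ in probability when first $N\to\infty$ and then $\eta\to\infty$.
\end{itemize}

\emph{Under (i) and (iii), $I_N$ has a limit that depends on the spectra only through the limiting point process. Under (i) and (ii) the same holds for $\Phi$ independent of $k$.} The class of the Gaussian vectors $w_m$ need not match that of the spectrum.

To prove this, let $\Phi$ be bounded and Lipschitz, let $h\geq 0$ vanish outside $[-x_0,x_0]$, and take $R>2x_0$ and $\eta=\sqrt R$. Let $y_R$ be the sum for $y$ restricted to $|x_m|\le R$, and put
\begin{equation}
k_R=\sum_{m\ne n,\,|x_m|\le R}\frac{w_m^\dagger w_m}{x_n-x_m}-\mathrm{Re}\sum_{|x_m|\le R}\frac1{i\eta-x_m}.
\end{equation}
For $|x_n|\le x_0$ and $|x_m|>R$ we have $|x_n-x_m|\ge|x_m|/2$. Given the spectrum, the positive matrix $y-y_R$ therefore has mean trace at most $4dT_R$. Furthermore,
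\begin{equation}
k-k_R=\sum_{|x_m|>R}\frac{w_m^\dagger w_m-1}{x_n-x_m}
+\mathrm{Re}\sum_{|x_m|>R}\Big[\frac1{x_n-x_m}-\frac1{i\eta-x_m}\Big]+\big[\mathrm{Re}\,F(\eta)-k_0\big].
\end{equation}
The first sum has independent centered terms, so its conditional mean square is at most a constant times $T_R$. The second is bounded by $2(\eta+x_0)T_R\le4(\sqrt R+x_0)|F(R)|/R$. These bounds do not depend on $n$. By (iii) they vanish in probability in the double limit, as does the last bracket.

Let $I_{N,R}$ be $I_N$ with $(k,y)$ replaced by $(k_R,y_R)$. Since $\Phi$ is bounded, the Cauchy--Schwarz inequality and the second moment bound in (i) give
\begin{equation}
\lim_{R\to\infty}\limsup_{N\to\infty}|I_N-I_{N,R}|=0 .
\label{approx}
\end{equation}
After averaging over the $w_m$, $I_{N,R}$ is the mean of a function of the points in $[-R,R]$. This function is bounded by a constant times their number. It is continuous at every configuration with no multiple points and no point at $\pm R$. By (i), $I_{N,R}$ converges to its value for the limiting process, and \eqref{approx} yields the claim. If $\Phi$ depends on $y$ alone, only $T_R\to0$ is needed in place of (iii). The estimates are uniform over $\Phi$ with given supremum and Lipschitz norms. Hence the measures defined by $I_N$ converge weakly, which covers all bounded continuous $\Phi$.

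It remains to verify the assumptions. The bulk correlation functions of circular and Gaussian ensembles of the same class have the same limits \cite{Books}. So do those of Wigner matrices at each fixed $|E|<2$ \cite{BEYY}. The limiting processes are determinantal or Pfaffian with bounded kernels, and so are determined by their correlation functions. This gives (i).

For (iii) let $m(z)=N^{-1}\sum_m(E_m-z)^{-1}$, with semicircle value $m_{\rm sc}(z)$. Fix $|E|<2$ and let $z=E+i\eta'/N$, with $\eta'$ above a constant. The optimal local law states that for large $N$ the probability of $|m-m_{\rm sc}|>t/\eta'$ is at most $\mathrm{const}/t$, with a constant independent of $\eta'$. It is proved in \cite{BMP} for Gaussian ensembles, in \cite{GNT} for real Wigner matrices and in \cite{CMS} for complex ones. As $F(\eta)=-2m(E+i\eta\Delta/\pi)/\sqrt{4-E^2}$ and $2m_{\rm sc}(E+i0)=-E+i\sqrt{4-E^2}$, property (iii) follows.

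For circular ensembles $\langle F(\eta)\rangle=-iN/(N+\eta)$. The number of angles in an arc of length $\ell$ has variance at most $C_\beta\ln(2+N\ell)$ \cite{NV}. Integration by parts then bounds the standard deviation of $F(\eta)$ by a constant times $\int dx\,\sqrt{\ln(2+|x|)}/(x^2+\eta^2)$, which tends to zero. So (iii) holds with $k_0=0$.

All the ensembles considered thus share the limit found in Section~\ref{sec:circ}. This completes the proof of \eqref{main}.

\section{Curvatures, fidelity susceptibility and the geometric tensor}
\label{sec:cons}

For $d=1$ the density $P(k)$ in \eqref{fact} is the Zakrzewski--Delande distribution, and $y=(1+k^2)/\Gamma$. The fidelity susceptibility is thus $1+k^2$ divided by an independent gamma variable. For any $d$, the mean of an inverse Wishart matrix gives a relation common to the three classes,
\begin{equation}
\langle y\,|\,k\rangle=\frac{1+k^2}{d+2}.
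\end{equation}

To integrate out $k$ we use the eigenbasis of $y$, where
$\tr y^{-1}k^2=\sum_ik_{ii}^2/y_i+\sum_{i<j}(1/y_i+1/y_j)|k_{ij}|^2$. The eigenvalues of the geometric tensor then have the density
\begin{equation}
P(y_1,\dots,y_d)\propto\prod_i\frac{e^{-\beta/2y_i}}{y_i^{\beta d+(\beta+3)/2}}
\prod_{i<j}\left[\frac{(y_i-y_j)^2}{y_i+y_j}\right]^{\beta/2}
\Big\langle\det(1+k^2)^{\beta(d+1)/2}\Big\rangle_{\rm G}.
\label{eig}
\end{equation}
Here the average is over independent centered Gaussian entries with $\langle k_{ii}^2\rangle_{\rm G}=y_i/\beta$ and $\langle|k_{ij}|^2\rangle_{\rm G}=y_iy_j/(y_i+y_j)$. Except for $\beta=1$ with even $d$, it is the Gaussian average of a polynomial, hence a rational function. For $\beta=2$, \eqref{eig} is the exact large-$N$ form, at fixed energy, of the distribution modelled in \cite{JZ}.

For $d=1$ and $\beta=1,2$ we recover the large-$N$ results of \cite{Sierant},
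\begin{equation}
P^O(y)=\frac{1}{6y^2}\Big(1+\frac1y\Big)e^{-1/2y},\qquad
P^U(y)=\frac{1}{3\sqrt\pi\,y^{5/2}}\Big(\frac34+\frac1y+\frac1{y^2}\Big)e^{-1/y}.
\end{equation}
For $\beta=4$ we have $\langle(1+k^2)^4\rangle_{\rm G}=1+y+\frac98y^2+\frac{15}{16}y^3+\frac{105}{256}y^4$, which gives the symplectic distribution
\begin{equation}
P^S(y)=\frac{1}{540\sqrt{2\pi}\,y^{7/2}}\Big(105+\frac{240}y+\frac{288}{y^2}+\frac{256}{y^3}+\frac{256}{y^4}\Big)e^{-2/y}.
\end{equation}

Parameters of different symmetry are covered as well. Let $H_0$ be real, and let each $V_j$ have independent real symmetric and imaginary antisymmetric Gaussian parts of arbitrary strengths. The eigenvectors are real, so each part supplies its own real Gaussian component of $w_m$, up to a constant factor. The geometric tensor is then a fixed linear image of the real tensor \eqref{main} with at most $2d$ parameters.

For example, let $V_1$ preserve time reversal invariance and let $V_2=iA$ break it, with $A$ real antisymmetric and $\langle A_{lm}^2\rangle=v^2$. The rescaled Berry curvature is $-2y_{12}$, with $y$ taken from \eqref{main} at $\beta=1$, $d=2$. Given $k$, the matrix $y^{-1}$ is Wishart with seven degrees of freedom and covariance $S^{-1}$. The partition theorem for Wishart matrices \cite{Muirhead} gives, in distribution,
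\begin{equation}
y_{12}=\frac{S_{12}+\xi\sqrt{\det S}/\chi_7}{\chi_6^2}.
\end{equation}
Here $S=1+k^2$, the real symmetric $2\times2$ matrix $k$ has density $\propto(\det S)^{-2}$, $\xi$ is standard normal, and $\chi_\nu^2$ is chi-square with $\nu$ degrees of freedom. These four are independent.

\section{Breaking time reversal invariance}
\label{sec:cross}

We now let $H_0$ itself break the symmetry. Take the Pandey--Mehta ensemble \cite{PM} at $E=0$,
\begin{equation}
H_0=\sqrt{1-\sigma/N}\,H_{\rm GOE}+\sqrt{\sigma/N}\,H_{\rm GUE},
\label{PMH}
\end{equation}
with all $V_i$ from GUE. The crossover parameter $\sigma\ge0$ is the variance of the added GUE matrix elements in units of $(\Delta/\pi)^2$. The distribution of $y$ is invariant under $U(d)$, so it is determined by $L=\langle\exp(-\sum_it_i^2y_{ii})\rangle$ with $t_i>0$. Define
\begin{equation}
a_j=\int_0^1q^je^{\sigma q^2}dq,\qquad b_j(t)=\int_1^\infty q^je^{-tq}dq,\qquad c(t)=\int_1^\infty e^{-\sigma q^2-tq}\,\frac{dq}q .
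\end{equation}
From these we form a square matrix of size $2d+1$,
\begin{equation}
{\cal M}=\begin{pmatrix}1/(2l+1)&-c(t_j)\\ b_{2l}(t_i)&c(t_i+t_j)\\ -a_{2i+2l}&b_{2i-1}(t_j)\end{pmatrix}.
\label{M}
\end{equation}
Its first row is followed by two groups of rows labelled by $i=1,\dots,d$. The columns are labelled by $l=0,\dots,d$ and then by $j=1,\dots,d$. Our second result is the following.

\emph{For every $d\ge1$ and $\sigma\ge0$ the tensor $y$ has a limit distribution, whose Laplace transform is}
\begin{equation}
L(t_1,\dots,t_d)=\frac{\prod_it_i^{4d+1}}{\prod_{j=1}^{2d}j!\;\prod_{i<j}(t_i^2-t_j^2)^2}\,\det{\cal M}.
\label{cross}
\end{equation}
\emph{For $\sigma=0$ this holds for GOE and real Wigner matrices at every $|E|<2$.}

Coinciding $t_i$ are understood as limits. A formula of fixed size is suggested by the Pfaffian structure of averaged ratios of characteristic polynomials \cite{Ratios}. We derive it directly, in four steps.

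\subsection{Reduction to the circle}

For $N=2M$, Dyson's Brownian motion from the circular orthogonal to the circular unitary ensemble has the density \cite{PS,Books}
\begin{equation}
\propto\prod_{l<m}\sin\frac{\theta_m-\theta_l}2\;\mathrm{Pf}\,[J(\theta_m-\theta_l)],\qquad
J(\theta)=\sum_pf_p\sin p\theta,\quad f_p=\frac{e^{-\sigma p^2/M^2}}p .
\label{jpd}
\end{equation}
From now on $p$ runs over $\frac12,\frac32,\dots$. The correlation functions of $x_m=N\tan(\theta_m/2)$ have the same Pfaffian limits as those of \eqref{PMH} \cite{PM,PS}, which gives (i). Property (ii) holds for \eqref{jpd} because the mean density of the $x_m$ is at most $1/\pi$. For \eqref{PMH} it is proved in the Appendix. By Section~\ref{sec:univ} we may therefore compute $L$ from \eqref{jpd}.

In \eqref{kyZ} the matrix $(Z+\zeta)^2$ differs from $1+Z^2$ by at most $|\zeta|(1+Z^2)+1$, and $W^\dagger W/N^2\to0$. So $y$ may be replaced by $W^\dagger(1+Z^2)W/N^2$. Rotating $\theta_n$ to zero and averaging over $W$, we find $L=\lim L_N$, where
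\begin{equation}
L_N=\Big\langle\prod_{m\ne n}r(\theta_m)\,\Big|\,\theta_n=0\Big\rangle,\qquad r=\frac{u^d}{Q(u)},\qquad Q(u)=\prod_{i=1}^d(u+u_i).
\end{equation}
Here $u=1-\cos\theta$ and $u_i=2t_i^2/N^2\equiv\cosh\gamma_i-1$, so that $M\gamma_i\to t_i$.

\subsection{A ratio of determinants}

Up to a constant, the product of sines in \eqref{jpd} is the determinant of the functions $u^j\cos\frac\theta2$ and $u^j\sin\frac\theta2$, $0\le j<M$, evaluated at the $N$ angles. By de Bruijn's formula \cite{deBruijn}, the integral of $\det[e_a(\theta_m)]\,\mathrm{Pf}[J(\theta_m-\theta_l)]$ with any measure $\prod_m d\mu(\theta_m)$ is proportional to $\mathrm{Pf}[\iint e_a(\theta)J(\theta'-\theta)e_b(\theta')d\mu(\theta)d\mu(\theta')]$.

Take $d\mu=[r(\theta)+\epsilon\delta(\theta)]d\theta$ on $(-\pi,\pi)$. The term linear in $\epsilon$ is the unnormalized conditional average. Since $\mu$ is even, only even-odd pairs contribute, and the Pfaffian reduces to an $M\times M$ determinant. For $\phi=\sum\phi_p\cos p\theta$ and $\psi=\sum\psi_p\sin p\theta$, the double integral with the flat measure is proportional to
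\begin{equation}
(\phi,\psi)=\sum_pf_p\phi_p\psi_p .
\end{equation}
Among our $N$ functions only $\cos\frac\theta2$ is nonzero at $\theta=0$. In the linear term it is replaced by the delta function, which we normalize as $\delta=\sum_p\cos p\theta$. Put
\begin{equation}
\phi^j=\frac{u^j\cos\frac\theta2}{Q(u)},\qquad\psi^j=\frac{u^j\sin\frac\theta2}{Q(u)},\qquad0\le j<M+d .
\label{basis}
\end{equation}
Then $L_N=D_d/D_0$, where $D_d$ is the determinant of the pairing between $(\delta,\phi^{d+1},\dots,\phi^{M+d-1})$ and $(\psi^d,\dots,\psi^{M+d-1})$. The normalization $D_0$ is the same object with $d=0$ and $Q=1$.

\subsection{Bordering}

We restore the missing functions in \eqref{basis} by adding constraints. For smooth functions define
\begin{equation}
{\sf E}_l\phi=\sum_pp^{2l}\phi_p\quad(0\le l\le d),\qquad{\sf O}_i\psi=\sum_pp^{2i-1}\psi_p\quad(1\le i\le d),
\end{equation}
and extend ${\sf E}_l$ linearly by ${\sf E}_l\delta=0$. Up to sign these are derivatives at $\theta=0$, so they vanish on all functions entering $D_d$. On $\phi^0,\dots,\phi^d$ and $\psi^0,\dots,\psi^{d-1}$ they form triangular matrices, with diagonal entries $\pm(2l)!\,2^{-l}/Q(0)$ and $\pm(2i-1)!\,2^{-i}/Q(0)$. Therefore
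\begin{equation}
{\cal D}\equiv\det\begin{pmatrix}{\sf E}_l\phi&(\phi,\psi)\\0&{\sf O}_i\psi\end{pmatrix}
=\pm\frac{\prod_{j=1}^{2d}j!}{2^{d(d+1)}Q(0)^{2d+1}}\,D_d ,
\label{border}
\end{equation}
where the row label $\phi$ runs over $\delta$ and all $\phi^j$, and the column label $\psi$ over all $\psi^j$.

We now evaluate ${\cal D}$ in another basis. Partial fractions replace the functions $u^j/Q$ by $1,u,\dots,u^{M-1}$ and $1/(u+u_i)$. The determinant of this change is $\pm\prod_{i<j}(u_i-u_j)$, once for the rows and once for the columns. The polynomial parts may next be replaced by $\cos p\theta$ and $\sin p\theta$ with $p<M$, at the cost of a factor depending on $M$ only. Summing a geometric series gives
\begin{equation}
\frac{\cos\frac\theta2}{u+u_i}=\frac{\sum_pe^{-\gamma_ip}\cos p\theta}{\sinh(\gamma_i/2)},\qquad
\frac{\sin\frac\theta2}{u+u_i}=\frac{\sum_pe^{-\gamma_ip}\sin p\theta}{\cosh(\gamma_i/2)}.
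\end{equation}
Subtracting the modes $p<M$ from these sums and from $\delta$ leaves the tails
\begin{equation}
\hat\phi^0=\sum_{p>M}\cos p\theta,\qquad\hat\phi^i=\sum_{p>M}e^{-\gamma_ip}\cos p\theta,\qquad\hat\psi^j=\sum_{p>M}e^{-\gamma_jp}\sin p\theta .
\end{equation}
Note that ${\sf E}_l\hat\phi^0=-\sum_{p<M}p^{2l}$, because ${\sf E}_l\delta=0$.

The modes $p<M$ pair diagonally among themselves and do not pair with the tails. Eliminating them yields $\prod_{p<M}f_p$ times the determinant of the Schur complement. After changing the sign of the row $\hat\phi^0$, this complement is
\begin{equation}
{\cal M}_N=\begin{pmatrix}
\sum_{p<M}p^{2l}&-\sum_{p>M}f_pe^{-\gamma_jp}\\[2pt]
\sum_{p>M}p^{2l}e^{-\gamma_ip}&\sum_{p>M}f_pe^{-(\gamma_i+\gamma_j)p}\\[2pt]
-\sum_{p<M}p^{2i+2l-1}/f_p&\sum_{p>M}p^{2i-1}e^{-\gamma_jp}
\end{pmatrix}.
\end{equation}
For $d=0$ it is the number $M$. The factors common to $D_d$ and $D_0$ cancel, and \eqref{border} gives
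\begin{equation}
L_N=\frac{2^{d(d+1)}Q(0)^{2d+1}}{M\prod_{j=1}^{2d}j!\,\prod_{i<j}(u_i-u_j)^2}\,\prod_i\frac2{\sinh\gamma_i}\;\det{\cal M}_N .
\label{LN}
\end{equation}
The overall sign does not depend on the $\gamma_i$. To fix it, let them tend to zero in fixed ratios. Then $\det{\cal M}_N$ is dominated by the product of the determinants of its diagonal blocks, of sizes $d+1$ and $d$. This product is asymptotically a positive multiple of $\prod_i\gamma_i^{-5}\prod_{i<j}(\gamma_i^{-2}-\gamma_j^{-2})^2$, in agreement with $L_N>0$.

\subsection{The large size limit}

Divide column $l$ of ${\cal M}_N$ by $M^{2l+1}$, and row $i$ of its last group by $M^{2i}$. The entries become Riemann sums in $q=p/M$, which converge to \eqref{M}. The factor extracted is $M^{(d+1)(2d+1)}$. With $u_i=t_i^2/2M^2$ and $\gamma_i\simeq t_i/M$, all powers of $M$ and of $2$ in \eqref{LN} cancel. This proves \eqref{cross}.

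\section{Fidelity susceptibility and Berry curvature in the crossover}
\label{sec:appl}

For $d=1$ the determinant is $3\times3$, and
\begin{equation}
L(t)=e^{-2t}(1+t)\Big(1+t+\frac{t^2}3\Big)+\frac{3a_4-a_2}6\,t^5c(2t)-\Big[\frac{a_2-a_4}2\,t^4+a_2(t^3+t^2)\Big]e^{-t}c(t).
\end{equation}
The function $t^je^{-zt}$ is the Laplace transform, in the variable $t^2$, of
$\ell_j(z)=(-\partial_z)^{j+1}e^{-z^2/4y}/\sqrt{\pi y}$. Inverting term by term, we get the fidelity susceptibility distribution for every $\sigma$,
\begin{equation}
P_\sigma(y)=P^U(y)+\int_1^\infty\frac{dq}q\,e^{-\sigma q^2}\Big[\frac{3a_4-a_2}6\,\ell_5(2q)-\frac{a_2-a_4}2\,\ell_4(1+q)-a_2\ell_3(1+q)-a_2\ell_2(1+q)\Big].
\end{equation}
For large $y$ one has $\ell_3\simeq3/(4\sqrt\pi y^{5/2})$ and $\ell_2\simeq-z\ell_3$, while $\ell_4$ and $\ell_5$ are $O(y^{-7/2})$. Thus for $\sigma>0$
\begin{equation}
P_\sigma(y)\simeq\frac{\kappa}{4\sqrt\pi}\,y^{-5/2},\qquad\kappa=1+3\int_0^1q^2e^{\sigma q^2}dq\int_1^\infty e^{-\sigma q^2}dq .
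\end{equation}
An arbitrarily weak symmetry breaking imposes the unitary exponent. The crossover shows up in the amplitude $\kappa$, which tends to $1$ for large $\sigma$ and diverges as $\sqrt{\pi/4\sigma}$ for small $\sigma$.

Consider next $d=2$. For $\sigma\to\infty$ all products $a_jc$ vanish and $\det{\cal M}$ factorizes. With $e_1=t_1+t_2$ and $e_2=t_1t_2$,
\begin{equation}
L_\infty=e^{-2e_1}\Big(1+e_1+e_2+\frac{e_2^2}{3e_1}\Big)\Big(1+e_1+\frac{e_1^2+e_2+e_1e_2}3+\frac{2e_2^2}{15}+\frac{e_2^3}{45e_1}\Big).
\label{Linf}
\end{equation}
The product of the two brackets is the rational function $r(2t_1,2t_2)$ found by supersymmetry in \cite{Penner}, which provides an independent check.

The rescaled Berry curvature $\Omega=-2\,\mathrm{Im}\,y_{12}$ is distributed as $y_{11}-y_{22}$, by $U(2)$ invariance. Both sides of \eqref{cross} are analytic for $\mathrm{Re}\,t_i^2>0$ and continuous up to $t_{1,2}^2=\pm i\omega$, $\omega\neq0$. Hence
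\begin{equation}
\langle e^{i\omega\Omega}\rangle=-\frac{|\omega|^7}{1152}\,\det{\cal M}\,\Big|_{t_{1,2}=\sqrt{|\omega|}\,e^{\pm i\pi/4}}.
\label{berry}
\end{equation}
At $\sigma=0$ we have $a_j=1/(j+1)$, and $c$ is the exponential integral $E_1$. The $5\times5$ determinant \eqref{berry} is then the characteristic function of the Berry curvature of GOE eigenstates under GUE perturbations. (Under real perturbations this curvature vanishes identically.)

The tails follow from small $t_i$, all of order $t$. Eliminate the first three rows and columns of ${\cal M}$. Since $b_j\simeq j!/t^{j+1}$, the remaining entries become $b_{2i-1}(t_j)-a_{2i}c(t_j)+O(t^2\ln t)$. Together with the expansion of \eqref{Linf} this gives
\begin{equation}
L=1-\frac23(t_1^2+t_2^2)+\frac{t_1^4\,[t_1/3-a_2c(t_1)]-t_2^4\,[t_2/3-a_2c(t_2)]}{t_1^2-t_2^2}+O(t^4\ln t).
\end{equation}
For $\sigma=0$, $c(t)=-\ln t+\mathrm{const}+O(t)$, so $1-\langle e^{i\omega\Omega}\rangle\simeq\pi|\omega|/12$. For $\sigma>0$, $c$ is regular at zero and $1-\langle e^{i\omega\Omega}\rangle\simeq\kappa|\omega|^{3/2}/(3\sqrt2)$. For a symmetric distribution, a leading term $C|\omega|^\nu$ with $0<\nu<2$ is equivalent to the tail $\frac2\pi\Gamma(\nu)\sin\frac{\pi\nu}2\,Cz^{-\nu}$ \cite{Pitman}. Therefore, as $z\to\infty$,
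\begin{equation}
\mathrm{Prob}(|\Omega|>z)\simeq\frac1{6z}\quad(\sigma=0),\qquad
\mathrm{Prob}(|\Omega|>z)\simeq\frac{\kappa}{6\sqrt\pi\,z^{3/2}}\quad(\sigma>0).
\end{equation}

\section{Conclusions - what remains open}

In each Dyson class the curvatures and the geometric tensor of a level are built from two independent matrices, one of Cauchy type and one of Wishart type. This holds for any number of parameters, and for any spectrum with Dyson's local statistics that obeys the local law (iii). Between the orthogonal and unitary classes the geometric tensor is described by a determinant of size $2d+1$.

Our statements about Gaussian ensembles concern $N\to\infty$. A symplectic analogue of the finite-$N$ Gaussian formulae of \cite{Sierant} is not given here. In the crossover we have found the distribution of $y$, but not its joint distribution with $k$. Nor have we treated levels close to zero energy in the other seven classes of the ten-fold way, which is a further question of \cite{Review}.

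\appendix*
\section{Distant levels in the crossover}

For \eqref{PMH}, $\langle H_{ab}H_{cd}\rangle=(\delta_{ad}\delta_{bc}+\epsilon\,\delta_{ac}\delta_{bd})/N$ with $\epsilon=1-\sigma/N\in[0,1]$. Let $G=(H_0-z)^{-1}$ and $m=N^{-1}\tr G$, with $z=iR/N$ and $R\ge1$. Then $F(R)=-m$. In the spirit of \cite{BMP}, we multiply the identity $1+zm=N^{-1}\tr H_0G$ by $\bar m$ and apply Gaussian integration by parts:
\begin{equation}
\langle\bar m(1+zm+m^2)\rangle=-\frac\epsilon{N^2}\langle\bar m\,\tr GG^T\rangle-\frac1{N^3}\langle\tr G^{\dagger2}(G+\epsilon G^T)\rangle .
\end{equation}
Since $\tr GG^\dagger=N^2\,\mathrm{Im}\,m/R$ and $\|G\|\le N/R$, the right side has modulus at most $\langle(|m|+2)\,\mathrm{Im}\,m\rangle$. The imaginary part of the left side is at least $\langle(|m|^2-1)\,\mathrm{Im}\,m\rangle$. Using $|m|\le(1+|m|^2)/2$ we obtain
\begin{equation}
\langle\mathrm{Im}\,m\rangle^3\le\langle|m|^2\,\mathrm{Im}\,m\rangle\le7\,\langle\mathrm{Im}\,m\rangle .
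\end{equation}
By \eqref{FT}, $\langle T_R\rangle\le2\sqrt7/R$, which proves (ii).

\end{document}
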